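\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{conA}{Condition $A$}
\newtheorem*{conS}{Condition $\tilde A$}
\newtheorem*{conB}{Condition $B$}
\let\epsilon\varepsilon
\let\hat\widehat
\let\tilde\widetilde
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\lo}{\underline\lambda}
\newcommand{\hi}{\overline\lambda}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\point}[1]{\medskip\noindent\textbf{\textit{#1.}}\enspace}

\title{Model Repair by Counting Vertices:\\ A Short Proof of Exact Recovery}
\author{Claude}
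\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gao and Lafferty that underlies model
repair: median regression on a clean design recovers the coefficients exactly,
even when the fraction of corrupted responses tends to one. Recovery is reduced
to bounding a convex function on a polytope that does not depend on the noise.
Hoeffding's inequality at each vertex then completes the proof, with no net and
no empirical process bound. The theorem is obtained under its original
hypotheses, with explicit constants and an exponential probability bound.
Consequences are derived for linear models, random feature models, and neural
networks.
\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the theorem that makes model repair
possible. The problem, posed by \citet{GL}, is to restore a fitted model whose
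parameters have been corrupted, given the design but not the responses. When the
fitted parameter lies in the row space of the design, this can be done by median
regression. Their main theorem, Theorem~3.1 of that paper, says when median
regression is exact, and their guarantees for particular models are derived from
it and from two variants.

The original proof treats the question as one of uniform convergence over a
sphere. We use instead the fact that the $\ell_1$ ball is a polytope. Only
finitely many directions need to be tested, each determined by a few rows of the
design, and counting them gives exactly the logarithmic factor in the theorem.

Section~\ref{sec:overview} describes the problem and compares the two arguments.
The complete proof of the main theorem consists of Lemma~\ref{lem:vertex} and the
paragraphs that follow it in Section~\ref{sec:key}. It uses nothing from the rest
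of the paper. Sections~\ref{sec:linear} and~\ref{sec:neural} give applications,
whose supporting lemmas are proved in the appendix, and Section~\ref{sec:disc}
discusses the scope of the method.

\section{Problem formulation and overview of the proof}\label{sec:overview}

Let $A\in\R^{m\times k}$ be a random matrix with rows $a_1^T,\dots,a_m^T$, where
$1\le k\le m$. We observe
\begin{equation}\label{eq:model}
\eta=Au^*+z,\qquad z_i\sim(1-\epsilon)\delta_0+\epsilon Q_i .
\end{equation}
Here $0\le\epsilon<1$, the distributions $Q_i$ are arbitrary, and
$A,z_1,\dots,z_m$ are independent. The estimator $\hat u$ is any minimizer of
$\|\eta-Au\|_1$. We write $\|\cdot\|$ for the Euclidean norm,
$x_+=\max(x,0)$, and $\sgn 0=0$.

\point{Model repair}
Suppose a parameter $\hat\theta\in\R^p$ is fitted on a design
$X\in\R^{n\times p}$ and has the form $X^Tu^*$, as it does for gradient descent
on a linear model started at zero. Its corrupted version follows \eqref{eq:model}
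with $A=X^T$, and the repaired model is $\tilde\theta=X^T\hat u$.

\point{The original argument}
\citet{GL} use convexity to pass to a sphere around $u^*$. They bound the
expected loss there from below by differentiating its contaminated part. They
then control the fluctuation of the loss by an empirical process lemma, whose
proof requires a volumetric net, a Lipschitz approximation, Hoeffding's
inequality, and an optimized mesh size.

\point{The vertex argument}
Moving the fit by a vector $v$ raises the loss by $|v_i|$ in every coordinate,
except where $v_i$ has the same sign as the corruption. So it is enough to show
that these coordinates carry less than half of $\|v\|_1$. The mass they carry is
a convex function of $v$. On the polytope $\{v=A\Delta:\|v\|_1\le1\}$ it is
therefore largest at a vertex, and there are at most $2\binom m{k-1}$ vertices.
This reduction has no approximation error to control.

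\section{Key lemma: Robust regression by counting vertices}\label{sec:key}

The following are the conditions of \citet{GL}, with names attached to their
failure probabilities.

\begin{conA}
For each nonrandom $q\in[-1,1]^m$, the bound $\|A^Tq\|\le\sigma\sqrt{km}$ holds
with probability at least $1-\pi_A$.
\end{conA}

\begin{conB}
For some $\lo,\hi>0$, with probability at least $1-\pi_B$,
\begin{equation}\label{eq:B}
\|A\Delta\|_1\ge m\lo\,\|\Delta\|\quad\text{and}\quad
\|A\Delta\|\le\sqrt m\,\hi\,\|\Delta\|\qquad\text{for all }\Delta\in\R^k .
\end{equation}
\end{conB}

Define
\[
R=\frac{\hi\sqrt{\frac km\log\frac{em}k}+\epsilon\sigma\sqrt{\frac km}}
{\lo(1-\epsilon)},\qquad
T=\frac{m\lo^2(1-\epsilon)^2}{\hi^2},
\]
and note that $k\log(em/k)\le R^2T$. The theorem of Gao and Lafferty asserts that
$\hat u=u^*$ with high probability when $R$ is sufficiently small. We prove it in
the following form.

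\begin{thm}\label{thm:main}
Suppose that Conditions $A$ and $B$ hold and that $R\le1/6$. With probability at
least $1-\pi_A-\pi_B-e^{-T/36}$, we have \eqref{eq:B} and
\begin{equation}\label{eq:growth}
\|z-A\Delta\|_1\ge\|z\|_1+\frac{1-\epsilon}2\,\|A\Delta\|_1
\qquad\text{for all }\Delta\in\R^k .
\end{equation}
On this event $u^*$ is the unique minimizer of $\|\eta-Au\|_1$.
\end{thm}

Since $T\ge R^{-2}k\log(em/k)\ge R^{-2}\log(em)$, the term $e^{-T/36}$ vanishes
if either $R\to0$ or $m\to\infty$.

We use two textbook facts. A convex function on $\R^k$ attains its maximum over a
compact convex set at an extreme point, which we call a vertex. And if $S$ is a
sum of independent random variables lying in intervals of lengths $\ell_i$, then
$\Prob(S\ge\E S+t)\le\exp(-2t^2/\sum_i\ell_i^2)$ for $t>0$ \citep{Hoeffding}.

\begin{lemma}\label{lem:vertex}
Let $A$ have rank $k$, and let $K=\{\Delta:\|A\Delta\|_1\le1\}$. Each vertex
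$\Delta$ of $K$ satisfies $\|A\Delta\|_1=1$ and is orthogonal to $k-1$ linearly
independent rows of $A$. Hence $K$ has at most $2\binom m{k-1}\le(em/k)^k$
vertices.
\end{lemma}

\begin{proof}
The set $K$ is the unit ball of a norm, so $\|A\Delta\|_1=1$. Suppose the rows
orthogonal to $\Delta$ span at most $k-2$ dimensions. Then some $w\ne0$ is
orthogonal both to these rows and to $g=\sum_i\sgn(a_i^T\Delta)a_i$. For small
$t>0$ the vectors $A(\Delta\pm tw)$ have the same signs as $A\Delta$. Thus
$\|A(\Delta\pm tw)\|_1=g^T(\Delta\pm tw)=1$, and $\Delta$ is not a vertex.

Finally, $k-1$ independent rows determine $\Delta$ up to sign, and
$2\binom m{k-1}\le2m^k/k!\le(em/k)^k$ because $e^k\ge2k^k/k!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s_i=\sgn z_i$ and $q_i=\int\sgn(x)\,dQ_i(x)$, so that $\E|s_i|\le\epsilon$
and $\E s_i=\epsilon q_i$. Outside an event of probability $\pi_A+\pi_B$, the
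design satisfies \eqref{eq:B} and $\|A^Tq\|\le\sigma\sqrt{km}$. Condition on such
a design. It has rank $k$, and the law of $z$ is unchanged.

For any $v\in\R^m$ we have $|z_i-v_i|\ge|z_i|+|v_i|-2(s_iv_i)_+$. This is an
equality when $s_iv_i\le0$ and the triangle inequality otherwise. Summing gives
\[
\|z-v\|_1\ge\|z\|_1+\|v\|_1-N(v),\qquad N(v)=2\sum_{i=1}^m(s_iv_i)_+ .
\]
By homogeneity, \eqref{eq:growth} follows if $N(A\Delta)\le(1+\epsilon)/2$ on
$K$. As $N$ is convex, it suffices to check this at the vertices.

Fix a vertex $\Delta$ and put $v=A\Delta$. Since $\|v\|_1=1$, \eqref{eq:B} gives
$\|\Delta\|\le1/(m\lo)$ and $\|v\|^2\le\hi^2/(m\lo^2)$. Using $2x_+=|x|+x$,
\[
\E N(v)\le\epsilon+\epsilon\,q^TA\Delta
\le\epsilon+\frac{\epsilon\sigma}{\lo}\sqrt{\frac km}
\le\frac{1+\epsilon}2-\frac{1-\epsilon}3,
\]
where the last step uses $R\le1/6$. The terms of $N(v)$ are independent and lie
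in $[0,2|v_i|]$, so Hoeffding's inequality yields
\[
\Prob\Big(N(v)>\frac{1+\epsilon}2\Big)
\le\exp\Big(-\frac{(1-\epsilon)^2}{18\|v\|^2}\Big)\le e^{-T/18}.
\]
There are at most $(em/k)^k\le e^{T/36}$ vertices, so a union bound proves
\eqref{eq:growth}. Taking $\Delta=u-u^*$ there gives uniqueness.
\end{proof}

The two variants in \citet{GL} follow at once. The first is their Theorem~6.1,
which allows a bias. We obtain the same constant, without their restriction on
the size of the bias.

\begin{corollary}\label{cor:bias}
Suppose instead that $\eta=Au^*+b+z$. On the event of Theorem~\ref{thm:main}, for
every $b\in\R^m$,
\[
\|\hat u-u^*\|\le\frac{4\|b\|_1}{m\lo(1-\epsilon)} .
\]
\end{corollary}

\begin{proof}
With $\Delta=\hat u-u^*$, optimality gives $\|z+b-A\Delta\|_1\le\|z+b\|_1$. Hence
$\|z-A\Delta\|_1\le\|z\|_1+2\|b\|_1$. Now apply \eqref{eq:growth} and
\eqref{eq:B}.
\end{proof}

The second is their Theorem~3.2, and we use their sign-flipping device to deduce
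it.

\begin{conS}
The matrices $DA$ and $A$ have the same law, where $D$ is a diagonal matrix of
independent uniform signs, independent of $(A,z)$.
\end{conS}

\begin{thm}\label{thm:sym}
Theorem~\ref{thm:main} holds with Condition $\tilde A$ in place of Condition $A$,
and with $\sigma$ and $\pi_A$ set to zero.
\end{thm}

\begin{proof}
The pair $(A,z)$ has the law of $(DA,z)$. The conclusion for $(DA,z)$ is the same
event as the conclusion for $(A,Dz)$. The noise $Dz$ has the form
\eqref{eq:model} with symmetric $Q_i$, so $q=0$ in the proof of
Theorem~\ref{thm:main}.
\end{proof}

The vertex count does not force a logarithmic loss for well-conditioned designs.
The next refinement is proved in the appendix.

\begin{thm}\label{thm:nolog}
Suppose that Conditions $A$ and $B$ hold and that
\[
R_*=\frac{\hi\sqrt{(1-\epsilon)\frac km\log\frac{em}k}
+(\hi+\epsilon\sigma)\sqrt{\frac km}}{\lo(1-\epsilon)}\le\frac14 .
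\]
Then $\hat u=u^*$ with probability at least $1-\pi_A-\pi_B-e^{-T/16}-16R_*^2$.
\end{thm}

For $0<x\le1$ we have $x\log(e/x)\le2\sqrt x$. So when $(\hi+\sigma)/\lo$ is
bounded, $R_*$ is small as soon as $k/(m(1-\epsilon)^2)$ is small.

We end the section with earlier work. The geometry used above is classical. The
vertices in Lemma~\ref{lem:vertex} correspond to the elementary vectors of
\citet{Rock}, and the bound on $N$ is a signed null space condition
\citep[Chapter~4]{FR}. The closest precedent is \citet{Kaba}, who reduce the
unsigned null space property to extreme points and identify these with vectors of
minimal support. They use this to describe the recoverable supports of a given
matrix. Union bounds over hyperplanes spanned by data points are also familiar in
classification \citep[Chapter~4]{DGL}. Our contribution is the observation that
this reduction, applied with the signs of the noise, replaces all of the uniform
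convergence in the theorem of Gao and Lafferty. We have not found this argument
elsewhere.

Analyses of neighboring problems use covering or chaining. \citet{DNS} use a
covering argument to obtain the sample size $k/(1-\epsilon)^2$ for the Huber loss
with symmetric noise. \citet{CD} use chaining for $\ell_1$ decoding with
$\epsilon<1/2$, and \citet{KL} use nets for system identification. One can also
replace the net of \citet{GL} by symmetrization and the contraction theorem of
\citet[Theorem~4.12]{LT}. That standard route bounds the expected supremum
without a logarithm. It rests, however, on a comparison theorem for random
processes, and needs a further concentration argument to give an exponential
probability bound. The proof above applies one scalar inequality to finitely many
sums.

\section{Repair of models with independent features}\label{sec:linear}

From here on, $c$ and $C$ are positive constants that may change from line to
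line. They and the meaning of ``sufficiently small'' are absolute, except in
Lemma~\ref{lem:iid}, where they depend on $\mu$ and $L$. The lower bound in
Condition $B$ can itself be checked at the vertices, which leads to a
one-dimensional criterion.

\begin{lemma}\label{lem:iid}
Let the rows of $A$ be independent copies of a vector $a$ such that, for some
$\mu,L>0$, all unit vectors $\Delta$ and all $t\in\R$,
\begin{equation}\label{eq:marg}
\E|a^T\Delta|\ge\mu,\qquad \E e^{ta^T\Delta}\le e^{L^2t^2/2}.
\end{equation}
If $k/m$ is sufficiently small, then Condition $B$ holds with $\lo=\mu/4$,
$\hi=C$ and $\pi_B=3e^{-cm}$.
\end{lemma}

For random features, let $X\in\R^{n\times d}$ and $W\in\R^{d\times p}$ have
independent entries with laws $N(0,1)$ and $N(0,1/d)$ respectively. Put
$\bar X=X/\sqrt d$, and let $\psi=\tanh$ act entrywise.

\begin{lemma}\label{lem:rf}
Let $n/d$ be sufficiently small. With probability at least $1-3e^{-cd}$, the
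matrix $X$ has the following two properties. The singular values of $\bar X$ lie
in $[c,C]$. Given $X$, the rows of $\psi(XW)^T$ are i.i.d., symmetric, and
satisfy \eqref{eq:marg} with absolute constants.
\end{lemma}

Standard Gaussian rows are also symmetric and satisfy \eqref{eq:marg}.
Theorem~\ref{thm:sym} therefore gives Corollaries 4.1 and 4.2 of \citet{GL}.

\begin{corollary}\label{cor:lin}
Let $n\le p$, and let $\frac{n\log(ep/n)}{p(1-\epsilon)^2}$ be sufficiently
small. For an $n\times p$ standard Gaussian design, with probability at least
$1-Ce^{-c(1-\epsilon)^2p}$, every $\hat\theta$ in the row space is repaired
exactly. If $n/d$ is also sufficiently small, the same holds for the design
$\psi(XW)$, with an additional failure probability $3e^{-cd}$.
\end{corollary}

\section{Repair of hyperbolic tangent networks}\label{sec:neural}

Let $X$ be as in Lemma~\ref{lem:rf}, let $|y_i|\le1$, and put
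$f(\beta,W)=p^{-1/2}\psi(XW)\beta$. We follow the two algorithms of \citet{GL}.

Training starts from independent $W_j(0)\sim N(0,I_d/d)$ and
$\beta(0)\sim N(0,I_p)$, independent of the data, where $W_j$ is the $j$th column
of $W$. Each iteration takes a gradient step on $\frac12\|y-f\|^2$ in $\beta$, of
size $\gamma$, and then one in $W$, of size $\gamma/d$. Set
$\hat W=W(t_{\max})$. For the output layer, either $\hat\beta=\beta(t_{\max})$,
or $\hat\beta$ is retrained by gradient descent from zero with $\hat W$ frozen.
Put $\beta^0=\beta(0)$ in the first case and $\beta^0=0$ in the second.

Every parameter is then corrupted independently as in \eqref{eq:model}. To repair
column $j$, subtract $W_j(0)$, fit a median regression on $X^T$, and add $W_j(0)$
to the fitted values. This gives $\tilde W$. The output layer $\tilde\beta$ is
obtained in the same way, with offset $\beta^0$ and design $\psi(X\tilde W)^T$.

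\begin{thm}\label{thm:nn}
Let $n\le d$ and $p\ge3$, and suppose that
\[
\frac{n\log(ed/n)+\log p}{d(1-\epsilon)^2},\qquad
\frac{n\log p}{p(1-\epsilon)^2},\qquad
\gamma\Big(1+\frac{n\log p}{\sqrt p}\Big)
\]
are sufficiently small. With probability at least $1-C/p$, we have
$\tilde W=\hat W$ and
\[
\frac1{\sqrt p}\|\tilde\beta-\hat\beta\|\le\frac{Cn\log p}{p(1-\epsilon)} .
\]
If the output layer is retrained, then $\tilde\beta=\hat\beta$ on the same event.
\end{thm}

Write $\rho=\sqrt{n\log p}$, $A_t=\psi(XW(t))^T$ and $r_t=y-f(\beta(t),W(t))$. We
need one fact about training, whose proof adapts the path-length argument of
\citet{OS}.

\begin{lemma}\label{lem:path}
Under the hypotheses of Theorem~\ref{thm:nn}, with probability at least $1-C/p$,
\[
\op{A_0}\le C\sqrt p,\qquad \sup_t\fn{A_t-A_0}\le C\rho,\qquad
\gamma\sum_{t\ge0}\|r_t\|\le C\rho .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
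Each $\hat W_j-W_j(0)$ lies in the row space of $X$. Corollary~\ref{cor:lin} and
a union bound over $j$ give $\tilde W=\hat W$, except with probability
$Cpe^{-c(1-\epsilon)^2d}\le C/p$.

Let $z$ be the noise in the output layer and put $\hat A=A_{t_{\max}}$. By
Lemmas~\ref{lem:iid} and~\ref{lem:rf}, Theorem~\ref{thm:sym} applies to $A_0$
given $X$. By Lemma~\ref{lem:path},
$\|(\hat A-A_0)\Delta\|_1\le C\rho\sqrt p\,\|\Delta\|$. Since
$\rho/((1-\epsilon)\sqrt p)$ is small, with probability at least $1-C/p$,
\begin{equation}\label{eq:nngrowth}
\|z-\hat A\Delta\|_1\ge\|z\|_1+c(1-\epsilon)p\,\|\Delta\|
\qquad\text{for all }\Delta .
\end{equation}
A retrained $\hat\beta$ lies in the range of $\hat A$, so it is recovered
exactly. Otherwise $\hat\beta-\beta(0)=\hat Au^*+b$, where
\[
u^*=\frac\gamma{\sqrt p}\sum_{t<t_{\max}}r_t,\qquad
b=\frac\gamma{\sqrt p}\sum_{t<t_{\max}}(A_t-\hat A)r_t .
\]
Lemma~\ref{lem:path} gives $\|b\|\le C\rho^2/\sqrt p$, and so
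$\|b\|_1\le C\rho^2$. As in Corollary~\ref{cor:bias}, \eqref{eq:nngrowth} yields
$\|\hat u-u^*\|\le C\rho^2/((1-\epsilon)p)$. The bound follows from
$\tilde\beta-\hat\beta=\hat A(\hat u-u^*)-b$ and $\op{\hat A}\le C\sqrt p$.
\end{proof}

\begin{remark}
For fixed $\epsilon$, Theorem~\ref{thm:nn} implies Theorems 5.2 and 5.3 of
\citet{GL}, and lowers their width requirement from $p\gg n^3(\log p)^2$ to
$p\gg n\log p$. For $\epsilon\to1$, some of their hypotheses carry lower powers
of $1-\epsilon$ than ours, and we do not claim those ranges. The square in our
width condition is needed for exact repair. Take $n=1$, $t_{\max}=0$, noise $Q_j$
uniform on $\{\pm1\}$, and $p(1-\epsilon)^2\to0$ as $p\to\infty$. The one-sided
derivatives of the output-layer loss at $u^*$ are
$\sum_{z_j=0}|a_j|\mp\sum_jz_ja_j$. The first sum is $o_P(\sqrt p)$, and the
second is of order $\sqrt p$ by the central limit theorem. So with probability
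tending to one, $u^*$ is not a minimizer.
\end{remark}

\section{Discussion}\label{sec:disc}

We have shown that the exact recovery theorem of \citet{GL} follows from a vertex
count and Hoeffding's inequality. Each part of its hypothesis has a direct
meaning in this proof. The factor $k\log(em/k)$ bounds the logarithm of the
number of vertices. The ratio $\hi/\lo$ measures how evenly a vertex is spread
over the coordinates, and $\epsilon\sigma$ controls the drift caused by
asymmetric noise.

The method depends on the polyhedral structure of the $\ell_1$ norm, so it does
not apply as it stands to the Huber loss or to complex-valued data. We have also
not revisited the verification of Conditions $A$ and $B$ for ReLU features,
although Theorem~\ref{thm:main} applies whenever those conditions hold. It would
be interesting to know whether a vertex argument can remove the logarithm when
$\hi/\lo$ is unbounded.

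\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G., and Massart, P. (2013).
\emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Chen and De(2019)]{CD}
Chen, X. and De, A. (2019). Reconstruction under outliers for Fourier-sparse
functions. arXiv:1907.04274.

\bibitem[Devroye et~al.(1996)]{DGL}
Devroye, L., Gy\"orfi, L., and Lugosi, G. (1996).
\emph{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem[d'Orsi et~al.(2020)]{DNS}
d'Orsi, T., Novikov, G., and Steurer, D. (2020). Consistent regression when
oblivious outliers overwhelm. arXiv:2009.14774.

\bibitem[Foucart and Rauhut(2013)]{FR}
Foucart, S. and Rauhut, H. (2013).
\emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser.

\bibitem[Gao and Lafferty(2020)]{GL}
Gao, C. and Lafferty, J. (2020). Model repair: Robust recovery of
over-parameterized statistical models. arXiv:2005.09912.

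\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30.

\bibitem[Kaba et~al.(2019)]{Kaba}
Kaba, M.~D., Zhao, M., Vidal, R., Robinson, D.~P., and Mallada, E. (2019). What
is the largest sparsity pattern that can be recovered by 1-norm minimization?
arXiv:1910.05652.

\bibitem[Kim and Lavaei(2025)]{KL}
Kim, J. and Lavaei, J. (2025). System identification from partial observations
under adversarial attacks. arXiv:2504.00244.

\bibitem[Ledoux and Talagrand(1991)]{LT}
Ledoux, M. and Talagrand, M. (1991).
\emph{Probability in Banach Spaces}. Springer.

\bibitem[Maurer(2003)]{Maurer}
Maurer, A. (2003). A bound on the deviation probability for sums of non-negative
random variables. \emph{J. Inequal. Pure Appl. Math.}, 4(1).

\bibitem[Oymak and Soltanolkotabi(2018)]{OS}
Oymak, S. and Soltanolkotabi, M. (2018). Overparameterized nonlinear learning:
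Gradient descent takes the shortest path? arXiv:1812.10004.

\bibitem[Rockafellar(1969)]{Rock}
Rockafellar, R.~T. (1969). The elementary vectors of a subspace of $R^N$. In
\emph{Combinatorial Mathematics and Its Applications}, 104--127. University of
North Carolina Press.

\bibitem[Vershynin(2010)]{Ver}
Vershynin, R. (2010). Introduction to the non-asymptotic analysis of random
matrices. arXiv:1011.3027.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Technical facts}

Three standard facts are used below. None is needed for Theorem~\ref{thm:main}.

\begin{enumerate}
\item[(F1)] If $S=\sum_iY_i$ with independent $Y_i\ge0$, then
$\Prob(S\le\E S/2)\le\exp\big(-(\E S)^2/(8\sum_i\E Y_i^2)\big)$ \citep{Maurer}.

\item[(F2)] If $k\le m$ and the rows of $A$ are i.i.d.\ and satisfy the second
inequality in \eqref{eq:marg}, then $\op A\le CL\sqrt m$ with probability at
least $1-2e^{-m}$ \citep[Theorem~5.39 and Remark~5.40]{Ver}.

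\item[(F3)] If $g\sim N(0,I_d)$ and $F$ is $L$-Lipschitz, then
$\E e^{t(F(g)-\E F(g))}\le e^{L^2t^2/2}$ for all $t\in\R$
\citep[Theorem~5.5]{BLM}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:nolog}}

We separate the clean coordinates from the gradient term, as \citet{DNS} do for
the Huber loss. Condition on $A$ as in the proof of Theorem~\ref{thm:main}. Let
$\xi_i$ indicate that $z_i$ is drawn from the component $\delta_0$ in
\eqref{eq:model}. By convexity of the absolute value,
\begin{equation}\label{eq:split}
\|z-A\Delta\|_1-\|z\|_1\ge\sum_i\xi_i|a_i^T\Delta|-\|A^Ts\|\,\|\Delta\| .
\end{equation}
At a vertex of $K$, (F1) shows that the sum exceeds $(1-\epsilon)/2$ except with
probability $e^{-T/(8(1-\epsilon))}$. As $R_*\le1/4$, there are at most
$e^{T/(16(1-\epsilon))}$ vertices. So, except with probability $e^{-T/16}$, the
convex function $\sum_i(1-\xi_i)|a_i^T\Delta|$ is at most $(1+\epsilon)/2$ on
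$K$. The sum in \eqref{eq:split} is then at least
$\frac12(1-\epsilon)m\lo\|\Delta\|$ for every $\Delta$.

Next, $\|A^T\E s\|\le\epsilon\sigma\sqrt{km}\le\frac14(1-\epsilon)m\lo$, and
$\E\|A^T(s-\E s)\|^2\le\fn A^2\le km\hi^2$. By Markov's inequality,
$\|A^Ts\|<\frac12(1-\epsilon)m\lo$ except with probability $16k/T\le16R_*^2$.
Thus \eqref{eq:split} is positive for every $\Delta\ne0$. \qed

\subsection{Proofs of Lemmas~\ref{lem:iid} and~\ref{lem:rf}}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
The upper bound is (F2). For each set $I$ of $k-1$ indices, choose a unit vector
$\Delta_I$ orthogonal to the rows in $I$, as a measurable function of those rows.
The remaining rows, at least $m/2$ in number, are independent of $\Delta_I$, and
\eqref{eq:marg} gives $\E(a^T\Delta)^2\le L^2$ for unit $\Delta$. By (F1),
\[
\Prob\big(\|A\Delta_I\|_1\le\mu m/4\big)\le e^{-\mu^2m/(16L^2)} .
\]
Since $k/m$ is small, a union bound shows that, except with probability
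$e^{-cm}$, we have $\|A\Delta_I\|_1>\mu m/4$ for every $I$. Then $A$ has rank
$k$, for otherwise the rows in some $I$ would span its row space and
$A\Delta_I=0$. By Lemma~\ref{lem:vertex}, each vertex of $K$ is a multiple of
some $\Delta_I$, and so has norm at most $4/(\mu m)$. By convexity the same bound
holds on all of $K$, which is the lower bound in \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rf}]
By Cauchy--Schwarz, \eqref{eq:B} places the singular values of $A/\sqrt m$ in
$[\lo,\hi]$. The first property is thus Lemma~\ref{lem:iid} for $X^T$. Fix such
an $X$. The rows of $\psi(XW)^T$ are independent copies of $\psi(\bar Xg)$ with
$g\sim N(0,I_d)$, and are symmetric because $\psi$ is odd. For a unit vector
$\Delta$, put $F(g)=\Delta^T\psi(\bar Xg)$. Then
\[
\nabla F=\bar X^T\big(\psi'(\bar Xg)\odot\Delta\big),
\]
where $\odot$ is the entrywise product. So $F$ is centered and $C$-Lipschitz, and
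(F3) gives the second part of \eqref{eq:marg}. In particular $\E F^4\le C$.

Each coordinate of $\bar Xg$ is a centered Gaussian of bounded variance, so each
coordinate of $\E\psi'(\bar Xg)$ is at least $c$. Hence $\|\E\nabla F\|\ge c$.
Gaussian integration by parts gives
$\|\E\nabla F\|=\|\E[F(g)g]\|\le(\E F^2)^{1/2}$. Finally, H\"older's inequality
$\E F^2\le(\E|F|)^{2/3}(\E F^4)^{1/3}$ gives $\E|F|\ge c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:path}}

By Lemmas~\ref{lem:iid} and~\ref{lem:rf}, the singular values of $\bar X$ and of
$A_0/\sqrt p$ lie in $[c,C]$, except with probability $C/p$. Given $X$ and
$W(0)$, the coordinates of $\beta(0)$ and of $f(\beta(0),W(0))$ are centered
Gaussians of variance at most one. So, except with probability $C/p$, they are
all at most $2\sqrt{\log p}$ in absolute value, and $\|\beta(0)\|\le2\sqrt p$. In
particular $\|r_0\|\le3\rho$. We work on these events.

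Put $V=\sqrt d\,W$. Then $XW=\bar XV$, and the second half of an iteration is a
gradient step of size $\gamma$ in $V$. Call $(\beta,V)$ \emph{near} if
\[
\|\beta-\beta(0)\|+\fn{V-V(0)}\le M\rho,
\]
where $M\ge1$ is an absolute constant fixed below. At a near point,
$A=\psi(\bar XV)^T$ satisfies $\fn{A-A_0}\le CM\rho$, and
$\|\beta\|_\infty\le3M\rho$. Because $M\rho/\sqrt p$ is small, the singular
values of $A/\sqrt p$ lie in $[c,C]$, and $\|\beta\|\le3\sqrt p$. Let $J$ be the
Jacobian of $f$ in $V$. The $j$th column of $J^Tw$ is
$p^{-1/2}\beta_j\bar X^T(\psi'(\bar XV_j)\odot w)$, so $\op J\le C$. None of the
constants $c,C$ depends on $M$.

Suppose an iteration starts at a near point with $\|r_t\|\le3\rho$. Its first
half moves $\beta$ by $\gamma A_tr_t/\sqrt p$ and leaves the residual
$r'=(I-\gamma A_t^TA_t/p)r_t$. Thus $\|r'\|\le(1-2c_0\gamma)\|r_t\|$ for an
absolute $c_0>0$. If the new point is near, the second half moves $V$ by
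$H=\gamma J^Tr'$. Since $|\psi''|\le2$, Taylor's theorem gives
$r_{t+1}=(I-\gamma JJ^T)r'-\zeta$ with
\[
\|\zeta\|\le\|\zeta\|_1\le\frac{\|\beta\|_\infty}{\sqrt p}\fn{\bar XH}^2
\le CM\frac{\gamma\rho^2}{\sqrt p}\,\gamma\|r_t\|\le c_0\gamma\|r_t\| .
\]
As $\op{I-\gamma JJ^T}\le1$, we get $\|r_{t+1}\|\le(1-c_0\gamma)\|r_t\|$. The two
moves have total length at most $C_0\gamma\|r_t\|$, with $C_0$ independent of
$M$.

Take $M=\max(1,3C_0/c_0)$. By induction over half-steps, the distance traveled
never exceeds $C_0\gamma\sum_t3\rho(1-c_0\gamma)^t\le M\rho$. Every point visited
is therefore near, and the three bounds follow. \qed

\end{document}
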